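\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Local cohomology of perturbed ideals]{Local cohomology of perturbed ideals via the extended Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of a Noetherian local ring $(R,\m)$. Duarte proved that if the modules $H^0_\m(R/I),\ldots,H^p_\m(R/I)$ are finitely generated, then they do not change when $I$ is replaced by a sufficiently close ideal $J$ with the same Hilbert function. We give a short proof. The extended Rees algebras of $R/I$ and $R/J$ agree modulo a high power of $t^{-1}$, and a long exact sequence recovers the local cohomology of both rings from this common quotient. No completion, duality, free resolution or spectral sequence is needed.
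\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal of a Noetherian local ring $(R,\m)$. We write $J\equiv I\bmod\m^N$ when $J+\m^N=I+\m^N$, and think of $J$ as a small perturbation of $I$ if $N$ is large. Truncating the power series that define a singularity produces such ideals, so one would like to know which invariants of $R/I$ are inherited by $R/J$.

For the Hilbert function this question goes back to Srinivas and Trivedi \cite{ST}. Ma, Quy and Smirnov \cite{MQS} proved that the Hilbert function is unchanged by small perturbations of a filter-regular sequence, and Quy and N.~V.~Trung \cite{QNT} made the order of the perturbation explicit. For local cohomology, Quy and V.~D.~Trung \cite{QVT} proved that the lengths of the lower modules are unchanged when $R$ is generalized Cohen--Macaulay and one perturbs part of a system of parameters. They asked whether the length of $H^0_\m$ is stable for every filter-regular sequence. Duarte answered this with the following theorem.

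\begin{TheoremA}[{Duarte \cite[Theorem 3.4]{D2}}]
Let $I$ be an ideal of a Noetherian local ring $(R,\m)$, and assume that $H^i_\m(R/I)$ is finitely generated for $0\le i\le p$. Then there is an integer $N>0$ such that
\[
H^i_\m(R/J)\cong H^i_\m(R/I)\qquad(0\le i\le p)
\]
whenever $J\equiv I\bmod\m^N$ and $R/J$ has the same Hilbert function as $R/I$.
\end{TheoremA}

The proof in \cite{D2} passes to a regular presentation of the completion and applies local duality. By the main theorem of \cite{D1}, a free resolution of $R/J$ can then be obtained by perturbing one of $R/I$. A refinement of Eisenbud's spectral sequence theorem on approximations of complexes \cite{E} is used to compare first the lengths and then the annihilators of the cohomology of the dual complexes. Finally, an isomorphism between truncations of these complexes is built by induction.

Recently V.~D.~Trung \cite[Proposition 5.1]{T} strengthened Eisenbud's theorem to an isomorphism of cohomology modules. For quotients by filter-regular sequences he deduced the stability of any one local cohomology module of finite length \cite[Theorem B]{T}. His result on complexes can replace the later steps of Duarte's argument, and then finiteness is needed only in the degree being compared. That route still goes through the perturbed resolution, local duality and the spectral sequence.

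The purpose of this note is to prove Theorem A without these tools. Let $\cA$ and $\cB$ be the extended Rees algebras of $R/I$ and $R/J$, and put $u=t^{-1}$. We use two observations. First, $\cA/u^c\cA=\cB/u^c\cB$ once $N$ is large compared with $c$. Second, $H^i_\m(R/I)$ is a graded component of $H^{i+1}_\fM(\cA)$, where $\fM$ is the homogeneous maximal ideal, and likewise for $J$. The long exact sequence of multiplication by $u^c$ then gives
\[
H^i_\m(R/I)\;\cong\;u^{2k}\,H^i_\fM(\cA/u^{4k}\cA)_{r-2k}\;\cong\;H^i_\m(R/J)
\]
for suitable integers $r$ and $k$ that do not depend on $J$. The argument uses finite generation only in degrees $i-1$ and $i$, so it also covers the results on lengths and annihilators in \cite[Theorems 3.2 and 3.3]{D2}; see Theorem \ref{main} and Remark \ref{quotient}. We do not treat the separate theorems of \cite{D2} on the Buchsbaum property and Serre's conditions.

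Several ingredients have precedents. Lemma \ref{truncation} carries out modulo $u^c$ the argument that \cite[Propositions 3.1 and 3.2]{D1} give for $c=1$; compare \cite[Lemma 3]{ST}. Lemma \ref{component} is a standard kind of computation with Rees algebras, in the spirit of \cite{TI} and \cite{P}. Working modulo powers of $u$ is the familiar Bockstein substitute for the spectral sequence of a filtration, which is the tool of \cite{E}. The elementary descent at the end of Step 2 below also appears in \cite[Lemma 3.2]{T}.

\section{Preliminaries}

Throughout, $(R,\m)$ is a Noetherian local ring and $\m^n=R$ for $n\le0$. The Hilbert function of a quotient ring $X$ of $R$ is $n\mapsto\ell(\m^nX/\m^{n+1}X)$. Local cohomology of negative cohomological degree is zero.

\subsection{Extended Rees algebras}
Put $u=t^{-1}$ and
\[
\cR=R[\m t,u]=\bigoplus_{n\in\Z}\m^nt^n.
\]
This is a Noetherian graded ring in which $u$ has degree $-1$. For a quotient ring $X=R/I$ we put
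\[
\cR(X)=\bigoplus_{n\in\Z}(\m^nX)t^n=\cR/\widetilde I,
\qquad\text{where}\quad
\widetilde I=\bigoplus_{n\in\Z}(I\cap\m^n)t^n .
\]
The element $u$ is a nonzerodivisor on $\cR(X)$. For $c\ge1$, the component of degree $n$ of $\cR(X)/u^c\cR(X)$ is $\m^nX/\m^{n+c}X$. In particular, $\cR(X)/u\cR(X)=\gr_\m(X)$.

\begin{lemma}\label{truncation}
Choose $s\ge0$ such that $\widetilde I$ is generated by homogeneous elements of degree at most $s$, and let $c\ge1$. If $J\equiv I\bmod\m^{s+c}$ and $R/J$ has the same Hilbert function as $R/I$, then
\[
\widetilde I+u^c\cR=\widetilde J+u^c\cR.
\]
\end{lemma}

\begin{proof}
Let $ft^n$ be one of these generators, so that $f\in I\cap\m^n$ and $n\le s$. Write $f=g+\epsilon$ with $g\in J$ and $\epsilon\in\m^{s+c}\subseteq\m^{n+c}$. Then $g\in J\cap\m^n$, and
\[
ft^n=gt^n+u^c(\epsilon t^{n+c})\in\widetilde J+u^c\cR .
\]
This proves the inclusion $\subseteq$. The quotients of $\cR$ by the two ideals have the same finite length in every degree, since each length is a sum of the same $c$ values of the common Hilbert function. Hence the ideals are equal.
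\end{proof}

\subsection{Their local cohomology}
We need three textbook facts about a Noetherian ring $S$ and a finitely generated $S$-module $M$.
\begin{itemize}
\item[(a)] If $\mathfrak n$ is a maximal ideal, then $H^j_{\mathfrak n}(M)$ is Artinian for every $j$ (\cite[Theorem 7.1.3]{BS}, applied to $S_{\mathfrak n}$).
\item[(b)] If $S=S_0[S_1]$ and $M$ are graded, then there is an integer $r$ such that $H^j_{S_+}(M)_n=0$ for all $j$ and all $n\ge r$ \cite[Theorem 16.1.5]{BS}.
\item[(c)] For an ideal $\fa$ and an element $x$ there are exact sequences
\[
H^j_\fa(M)\to H^j_\fa(M_x)\to H^{j+1}_{\fa+(x)}(M)\to H^{j+1}_\fa(M)
\]
\cite[Proposition 8.1.2]{BS}. They come from adjoining $x$ to a \v Cech complex, so they preserve degrees when all the data are graded.
\end{itemize}

Let $\fa=(\m t)\cR$ and $\fM=\fa+u\cR$. Then $\cR/\fM=R/\m$, so $\fM$ is a maximal ideal. From now on we write
\[
H^j(-)=H^j_\fM(-).
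\]
Let $\cX=\cR(X)$. The graded modules $H^j(\cX)$ are Artinian by (a), only finitely many of them are nonzero, and each of their elements is killed by a power of $u$. For $c\ge1$, multiplication by $u^c$ on $\cX$ gives exact sequences
\begin{equation}\label{les}
\begin{split}
H^j(\cX)_{n+c}\xrightarrow{u^c}H^j(\cX)_n&\xrightarrow{\pi_\cX}H^j(\cX/u^c\cX)_n\\
&\xrightarrow{\delta_\cX}H^{j+1}(\cX)_{n+c}\xrightarrow{u^c}H^{j+1}(\cX)_n .
\end{split}
\end{equation}
The maps are components of $\cR$-linear maps, so they commute with $u$. For a graded module $L$, the notation $u^kL_n$ means the image of $L_n$ in $L_{n-k}$.

By (b), applied to $\cX/u\cX=\gr_\m(X)$, there is an integer $r$ such that
\begin{equation}\label{r}
H^j(\cX/u\cX)_n=0\qquad\text{for all $j$ and all $n\ge r$.}
\end{equation}

\begin{lemma}\label{component}
Suppose that $r$ satisfies \eqref{r}. For all $i\in\Z$ and $n\ge r$, the map $u\colon H^{i+1}(\cX)_{n+1}\to H^{i+1}(\cX)_n$ is bijective, and
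\[
H^{i+1}(\cX)_n\cong H^i_\m(X)\quad\text{as $R$-modules.}
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{les} with $c=1$. It therefore suffices to prove the second for $n\gg0$. By (c) there is an exact sequence
\[
H^i_\fa(\cX)_n\to H^i_\fa(\cX_u)_n\to H^{i+1}(\cX)_n\to H^{i+1}_\fa(\cX)_n .
\]
Since $\cX_u=X[t,t^{-1}]$ and $\fa\cR_u=\m\cR_u$, the second term is $H^i_\m(X)$. The outer terms can be computed over $S=R[\m t]$, because $\fa=S_+\cR$. The $S$-module $\cX/\cX_{\ge0}$ is $S_+$-torsion and lives in negative degrees, so $H^j_\fa(\cX)_n\cong H^j_{S_+}(\cX_{\ge0})_n$ for $n\ge0$. As $\cX_{\ge0}$ is a cyclic $S$-module, the outer terms vanish for $n\gg0$ by (b).
\end{proof}

\section{Stability of local cohomology}

Theorem A follows from the next result by taking the largest of the integers $N$ obtained for $i=0,\ldots,p$.

\begin{theorem}\label{main}
Let $I$ be an ideal of $R$, let $i\ge0$, and assume that $H^{i-1}_\m(R/I)$ and $H^i_\m(R/I)$ are finitely generated. Then there is an integer $N>0$ such that $H^i_\m(R/J)\cong H^i_\m(R/I)$ whenever $J\equiv I\bmod\m^N$ and $R/J$ has the same Hilbert function as $R/I$.
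\end{theorem}

\begin{proof}
Put $\cA=\cR(R/I)$. Choose $s$ as in Lemma \ref{truncation}, and choose $r$ satisfying \eqref{r} for $\cA$. Next choose $k\ge1$ so large that
\begin{align}
u^kH^j(\cA)&=u^{k+1}H^j(\cA)&&\text{for all }j,\label{stable}\\
u^kH^j(\cA)_r&=0&&\text{for }j=i,\,i+1.\label{killed}
\end{align}
Condition \eqref{stable} holds for large $k$ by the descending chain condition. Condition \eqref{killed} holds for large $k$ because $H^j(\cA)_r\cong H^{j-1}_\m(R/I)$ has finitely many generators over $R$, each killed by a power of $u$.

We show that $N=s+4k$ works. Let $J$ be as in the statement and put $\cB=\cR(R/J)$. By Lemma \ref{truncation},
\begin{equation}\label{same}
\cA/u^c\cA=\cB/u^c\cB\qquad\text{for }1\le c\le4k.
\end{equation}
The case $c=1$ shows that $r$ also satisfies \eqref{r} for $\cB$.

\smallskip
\emph{Step 1: $u^kH^j(\cA)_n=0$ for $j=i,\,i+1$ and $n\le r$.}

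By \eqref{stable} we have $u^kH^j(\cA)=u^{k+r-n}H^j(\cA)$. Taking components of degree $n-k$ and using \eqref{killed}, we get
\[
u^kH^j(\cA)_n=u^{k+r-n}H^j(\cA)_r=0 .
\]

\smallskip
\emph{Step 2: $u^{2k}H^j(\cB)_n=0$ for $j=i,\,i+1$ and $n\le r$.}

Let $c=2k+1$, and suppose first that $z\in H^j(\cB)_n$ is killed by $u^c$. By \eqref{les} and \eqref{same}, $z=\delta_\cB(y)$ for some
\[
y\in H^{j-1}(\cB/u^c\cB)_{n-c}=H^{j-1}(\cA/u^c\cA)_{n-c}.
\]
Step 1 gives $\delta_\cA(u^ky)=u^k\delta_\cA(y)=0$, so $u^ky=\pi_\cA(w)$ for some $w\in H^{j-1}(\cA)$. By \eqref{stable}, $u^kw$ lies in $u^cH^{j-1}(\cA)=\ker\pi_\cA$. Hence $u^{2k}y=0$, and so $u^{2k}z=0$.

Now let $z\in H^j(\cB)_n$ be arbitrary. Some power $u^m$ kills $z$. If $m>2k$, the previous paragraph applies to $u^{m-2k-1}z$, whose degree is again at most $r$, and shows that $u^{m-1}z=0$. Repeating this, we reach $u^{2k}z=0$.

\smallskip
\emph{Step 3: the isomorphism.}

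Put $Q=H^i(\cA/u^{4k}\cA)=H^i(\cB/u^{4k}\cB)$. Let $X$ be either $R/I$ or $R/J$, and let $\cX=\cR(X)$. With $c=4k$ and $n=r-2k$, the sequence \eqref{les} reads
\[
H^i(\cX)_{r-2k}\xrightarrow{\pi_\cX}Q_{r-2k}\xrightarrow{\delta_\cX}H^{i+1}(\cX)_{r+2k}\xrightarrow{u^{4k}}H^{i+1}(\cX)_{r-2k}.
\]
By Steps 1 and 2, $u^{2k}$ kills both $H^{i+1}(\cX)_r$ and $H^i(\cX)_{r-2k}$. The first fact shows that the last map is zero, so $\delta_\cX$ is surjective. The second shows that $u^{2k}$ kills $\ker\delta_\cX$. Conversely, if $y\in Q_{r-2k}$ and $u^{2k}y=0$, then $\delta_\cX(y)=0$, because $u^{2k}$ is injective on $H^{i+1}(\cX)_{r+2k}$ by Lemma \ref{component}. Thus $\delta_\cX$ and $u^{2k}$ have the same kernel on $Q_{r-2k}$, and
\[
H^i_\m(X)\cong H^{i+1}(\cX)_{r+2k}\cong u^{2k}Q_{r-2k}.
\]
The module on the right is the same for $X=R/I$ and $X=R/J$.
\end{proof}

We recall how two of the applications in \cite{D2} follow. The second answers the question from \cite{QVT} mentioned in the introduction.

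\begin{corollary}[Duarte]
Let $I$ be a proper ideal of $R$. The following hold for all sufficiently large $N$.
\begin{itemize}
\item[(i)] If $R/I$ is Cohen--Macaulay (respectively, generalized Cohen--Macaulay), then so is every $R/J$ with $J\equiv I\bmod\m^N$ and the same Hilbert function as $R/I$.
\item[(ii)] If $I$ is generated by a filter-regular sequence $f_1,\ldots,f_h$ and $J=(f_1+\epsilon_1,\ldots,f_h+\epsilon_h)$ with $\epsilon_1,\ldots,\epsilon_h\in\m^N$, then $H^0_\m(R/J)\cong H^0_\m(R/I)$.
\end{itemize}
\end{corollary}

\begin{proof}
The Hilbert function determines the dimension, so (i) is Theorem A with $p=\dim(R/I)-1$. In (ii), the two rings have the same Hilbert function for large $N$ by the main theorem of \cite{MQS}, and Theorem A applies with $p=0$.
\end{proof}

\begin{remark}\label{quotient}
Suppose only that $H^i_\m(R/I)$ is finitely generated, and require \eqref{killed} only for $j=i+1$. Steps 1 and 2 remain valid for this $j$. So in Step 3 the maps $\delta_\cA$ and $\delta_\cB$ are still surjective, and both vanish on the kernel of $u^{2k}$. Moreover, $\ker\delta_\cA$ is a component of $H^i(\cA)/u^{4k}H^i(\cA)$, which is killed by $u^k$ by \eqref{stable}. Hence $\ker\delta_\cA\subseteq\ker\delta_\cB$, and $H^i_\m(R/J)$ is a quotient of $H^i_\m(R/I)$. This gives the inequality of lengths in \cite[Theorem 3.2(i)]{D2}.
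\end{remark}

The Hilbert function entered the proof of Theorem \ref{main} only through the count of lengths in Lemma \ref{truncation}. That hypothesis cannot be removed.

\begin{example}
Let $R$ be a discrete valuation ring, $I=0$ and $J=\m^N$. Then $J\equiv I\bmod\m^N$, but $H^0_\m(R/I)=0$ while $H^0_\m(R/J)$ has length $N$. Here the inclusion $\widetilde I+u\cR\subseteq\widetilde J+u\cR$ is strict in every degree $n\ge N$.
\end{example}

\end{document}
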